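\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{thrma}{Theorem A}
\newtheorem*{thrmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{setup}[thrm]{Setup}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fvol}{Fvol}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\hvol}{\widehat{\vol}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
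\numberwithin{equation}{section}

\begin{document}

\title{Normalized volume and $F$-signature of threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $x\in (X,\Delta)$ be a complex klt singularity of dimension $n$, with $\Delta$ an effective $\mathbb Q$-divisor. Its \emph{normalized volume} \cite{Li18} is
$$\hvol(x,X,\Delta):=\inf_w A_{X,\Delta}(w)^n\vol(w),$$
where $w$ runs through the valuations centered at $x$ and $A_{X,\Delta}$ is the log discrepancy.

In characteristic $p$ a similar role is played by the $F$-signature. Let $(R,\fm)$ be the local ring at a closed point of a normal $n$-fold over an algebraically closed field $\Bbbk$ of characteristic $p$. Let $\Delta\ge0$ be such that $K_R+\Delta$ is $\mathbb Q$-Cartier of index prime to $p$. For the powers $q=p^e$ such that $(q-1)(K_R+\Delta)$ is Cartier, let $\Phi_q$ generate the $F^e_*R$-module $\operatorname{Hom}_R\bigl(F^e_*R((q-1)\Delta),R\bigr)$. The \emph{$F$-signature} \cite{HL02,Tuc12,BST12} is
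$$s(R,\Delta):=\lim_{q\to\infty}\frac{\ell(R/I_q)}{q^n},\qquad\text{where}\quad I_q:=\{f\in R\mid \Phi_q(fR)\subset\fm\}.$$

To compare the two invariants, spread $x\in(X,\Delta)$ out over a finitely generated subring $A\subset\mathbb C$. For a closed point $\fp\in\Spec A$ let $(R_\fp,\Delta_\fp)$ be the local pair on the geometric fiber. Limits as $p\to\infty$ are taken over the closed points of a sufficiently small dense open subset of $\Spec A$, as their characteristic tends to infinity. Zhuang conjectured \cite[Conj.~6.15]{Zhu23} that
$$\liminf_{p\to\infty}s(R_\fp,\Delta_\fp)\ \ge\ \frac{\hvol(x,X,\Delta)}{n^n};\eqno{(*)}$$
see also \cite[\S1]{TT26}. We prove this conjecture for threefolds.

\begin{thrma}
Let $x\in(X,\Delta)$ be a complex klt singularity of dimension $3$. Then
$$\frac{\hvol(x,X,\Delta)}{27}\ \le\ \liminf_{p\to\infty}s(R_\fp,\Delta_\fp)\ \le\ \limsup_{p\to\infty}s(R_\fp,\Delta_\fp)\ \le\ \frac{\hvol(x,X,\Delta)}{24}.$$
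Both constants are optimal.
\end{thrma}

The upper bound is easy. The lower bound comes from a theorem on surfaces, valid in every characteristic, in which an inequality for volumes controls a Hilbert function degree by degree.

Let $Y_0$ be a normal projective surface with rational singularities over an algebraically closed field $\Bbbk$. Let $\mu:Y\to Y_0$ be a resolution and $H$ the pullback of a very ample divisor. A linear form $\eta:H^0(Y,dH)\to\Bbbk$ has \emph{annihilator}
$$V_j:=\bigl\{f\in H^0(Y,jH)\mid \eta\bigl(f\cdot H^0(Y,(d-j)H)\bigr)=0\bigr\}.$$
A nonzero ideal sheaf on $Y$ is uniquely of the form $\fa=\cI_Z(-\Gamma)$, with $\Gamma$ an effective divisor and $Z$ a finite subscheme. Set
$$\nu_\fa(\lambda):=\frac{(dH-\lambda\Gamma)^2-4\lambda^2\ell(Z)}{(dH)^2}.$$
For $\gamma>0$ we call $\eta$ \emph{$\gamma$-semistable} if
$$\int_0^\Lambda\nu_\fa(\lambda)\,d\lambda<1+\gamma$$
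whenever $\eta$ vanishes on $H^0(Y,\fa(dH))$, $0<\Lambda\le4$ and $(dH-\Lambda\Gamma)\cdot H\ge0$. This condition is modeled on Fujita's volume criterion \cite{Fuj18}. Below, $x_+:=\max\{x,0\}$.

\begin{thrmb}
Fix $Y$ and $H$ as above and $0<\gamma<\frac1{12}$. If $d$ is sufficiently large, then every $\gamma$-semistable linear form on $H^0(Y,dH)$ satisfies
$$\dim V_j\ \le\ \tfrac32\,(H^2)\,\bigl(j-(\tfrac13-\gamma)d\bigr)_+^2\qquad\text{for all }\ 0\le j\le(\tfrac12-\gamma)d.$$
\end{thrmb}

The closest earlier result is due to Trung and Truong \cite{TT26}. They proved the conjecture of Li, Liu and Xu \cite{LLX20} that the normalized volume is the limit of the Frobenius volumes of the reductions; this is an input to our proof. They deduced $(*)$ with the right hand side divided by $n!$, a factor that comes from comparing the multiplicity of an ideal with its colength. For $n=3$ their bounds are $\hvol/162$ and $\hvol/6$. Bounds for the $F$-signature of cones in terms of a Frobenius $\alpha$-invariant were given by Pande \cite{Pan23}. We do not prove $(*)$ for $n\ge4$; see Remark~\ref{rmk:higher}.

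Section~\ref{s:proofs} contains the proofs of both theorems. They rest on a construction with syzygies, a semistability criterion for cones and a degeneration argument, which are established in Sections~\ref{s:syz}, \ref{s:cone} and~\ref{s:deg}.

\section{Proofs of the main results}\label{s:proofs}

On the surface $Y$ we write $K=K_Y$, $h=(H^2)$ and $\cF(m)=\cF\otimes\cO_Y(mH)$. Since $Y_0$ has rational singularities, $H^1(Y,mH)=0$ for $m\gg0$.

\subsection*{Proof of Theorem B}
Set $\tau=\frac13-\gamma$ and $\Psi(j)=\frac32h(j-\tau d)_+^2$. Note that
$$\tfrac14<\tau<\tfrac13\qquad\text{and}\qquad \tfrac1{3\tau}>1+\gamma.$$
Suppose that the theorem fails for an infinite sequence of degrees $d$. For each of them choose a $\gamma$-semistable counterexample $\eta$, and let $j\le(\frac12-\gamma)d$ be the least integer with $\dim V_j>\Psi(j)$. The implied constants below depend only on $Y$ and $H$.

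\smallskip
\emph{Step 1. We have $j>\tau d$.} Take $0\ne f\in V_j$ and $\fa=\cO_Y(-\operatorname{div}f)$. Then $\eta$ vanishes on $H^0(\fa(d))$ and $\nu_\fa(\lambda)=(1-\lambda j/d)^2$. If $j\le\tau d$, we may take $\Lambda=1/\tau$. The integral is then at least $1/(3\tau)$, contradicting semistability.

\smallskip
\emph{Step 2. Reduction to rank one.} Since $d-2j\ge2\gamma d$, Proposition~\ref{prop:structure} applies to $V=V_j$ for large $d$. Let $\cF$, $k$, $B$, $N$ and $Z$ be as given there. Let $C\in|H|$ be general, with equation $s_C$, and let $u$ be the dimension of the image of $V_j$ in $H^0(\cF|_C)$.

An element $f$ of the kernel of this restriction is $s_C$ times a section of $\cF(-1)$. By Proposition~\ref{prop:structure}.i), $f/s_C\in V_{j-1}$. The minimality of $j$ and the convexity of $\Psi$ now give
\begin{equation}\label{eq:u}
u\ \ge\ \dim V_j-\dim V_{j-1}\ >\ \Psi(j)-\Psi(j-1)\ \ge\ 3h(j-1-\tau d).
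\end{equation}
The last term equals $(3j-d)h+3\gamma dh-3h$. On the other hand, Lemma~\ref{lem:euler}.i) and Proposition~\ref{prop:structure}.ii) give
$$u\le jh+1+k\bigl(K\cdot H+2-(d-2j)h\bigr).$$
For large $d$ the coefficient of $k$ is negative. If $k\ge1$, we obtain $u\le(3j-d)h+K\cdot H+3$, which contradicts \eqref{eq:u}. Hence $k=0$ for large $d$.

\smallskip
\emph{Step 3. The length of $Z$.} Set $\Gamma=B+2N$ and $\fa=\cI_Z(-\Gamma)$. By Proposition~\ref{prop:structure}.iii), $\eta$ vanishes on $H^0(\fa(d))$.

The divisor $B+N$ is contained in a member of $|jH|$. Thus the classes of $B/d$ and $N/d$ lie in a fixed compact subset of $N^1(Y)_{\mathbb R}$, and $K\cdot B$ and $K\cdot N$ are $O(d)$. By Proposition~\ref{prop:structure}.iii) and Riemann--Roch,
\begin{align*}
\chi(\cF)&\le\tfrac12N^2-(d-j)H\cdot N+\tfrac12(jH-B-N)^2-\ell(Z)+O(d)\\
&=\tfrac12(jH-B)^2+N\cdot(B+N)-dH\cdot N-\ell(Z)+O(d).
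\end{align*}
Set $c=c_1(\cF)\cdot H=(jH-B)\cdot H$. Lemma~\ref{lem:euler} gives $u\le c+1$ and
$$\chi(\cF)\ge\Psi(j)-\frac{(c-u)^2}{2h}-O(d).$$
Since $\Gamma^2=B^2+4N\cdot(B+N)$, the two estimates combine to
\begin{equation}\label{eq:main}
\Gamma^2-4\ell(Z)\ \ge\ B^2-2(jH-B)^2+4dH\cdot N+4\Psi(j)-\frac{2(c-u)^2}{h}-O(d).
\end{equation}
In particular $\ell(Z)=O(d^2)$.

\smallskip
\emph{Step 4. The ideal $\fa$ violates semistability.} After passing to a subsequence, we may assume that the limits
$$t=\lim\frac jd,\qquad b=\lim\frac{B\cdot H}{dh},\qquad b'=\lim\frac{N\cdot H}{dh},\qquad \bar u=\lim\frac u{dh}$$
exist, and that the quadratic polynomials $\nu_\fa$ converge to a polynomial $\nu$. We have $b,b'\ge0$ and $b+b'\le t<\frac12$. Put $\epsilon=t-\tau\ge0$. By \eqref{eq:u} and $u\le c+1$,
$$3\epsilon\le\bar u\le t-b.$$
Thus $y:=t-b-3\epsilon\ge0$. Since $y+2\epsilon=\tau-b$, we get $0\le b\le\tau$.

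By the Hodge index theorem $B^2\le(B\cdot H)^2/h$, and $B^2$ occurs on the right of \eqref{eq:main} with total coefficient $-1$. Hence the coefficient of $\lambda^2$ in $\nu$ is at least
\begin{align*}
b^2-2(t-b)^2+4b'+6\epsilon^2-2y^2&=b^2+4b'-(4y^2+12y\epsilon+12\epsilon^2)\\
&\ge b^2+4b'-4(y+2\epsilon)^2.
\end{align*}
The coefficient of $\lambda$ is $-2g$, where $g=b+2b'$. Therefore
\begin{equation}\label{eq:nu}
\nu(\lambda)\ge P(\lambda)+4b'(\lambda^2-\lambda),\qquad P(\lambda):=(1-b\lambda)^2-4(\tau-b)^2\lambda^2.
\end{equation}
Set $\alpha=2\tau-b\in[\tau,2\tau]$ and $\Lambda=1/\alpha$, so that $\frac32<\Lambda<4$. Then
$$P(\lambda)=(1-\alpha\lambda)\bigl(1-(4\tau-3\alpha)\lambda\bigr)$$
is positive on $[0,\Lambda)$, and
$$\int_0^\Lambda P(\lambda)\,d\lambda=\frac{3\alpha-2\tau}{3\alpha^2}=\frac1{3\tau}+\frac{(\alpha-\tau)(2\tau-\alpha)}{3\tau\alpha^2}\ge\frac1{3\tau}.$$
The integral of $\lambda^2-\lambda$ over $[0,\Lambda]$ is positive because $\Lambda>\frac32$. Thus $\int_0^\Lambda\nu>1+\gamma$.

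We claim that $g\Lambda\le1$. Otherwise $1\le1/g<\Lambda$, since $g\le2t<1$, and \eqref{eq:nu} gives $\nu(1/g)>0$. This is impossible, since the Hodge index theorem applied to $\Gamma$ gives $\nu(\lambda)\le(1-g\lambda)^2$.

Choose $\Lambda'$ slightly smaller than $\Lambda$. For large $d$ in our sequence, $(dH-\Lambda'\Gamma)\cdot H>0$ and $\int_0^{\Lambda'}\nu_\fa>1+\gamma$. This contradicts the semistability of $\eta$.\qed

\medskip
Next we apply Theorem B to cones. The Frobenius volume $\Fvol$ is defined in \eqref{eq:fvol}.

\begin{prop}\label{prop:cone}
Let $0<\gamma<\frac1{12}$, and let $\delta=\delta(\gamma)$ be as in Proposition~\ref{prop:semistable}. Let $(R,\Delta)$ be a graded pair as in Setup~\ref{setup}, with invariants $a$ and $v$. If $\Fvol(R,\Delta)>(1-\delta)a^3v$, then
$$s(R,\Delta)\ge\Bigl(\frac1{27}-\frac\gamma4\Bigr)a^3v.$$
\end{prop}

\begin{proof}
We use the notation of Setup~\ref{setup}, with $q$ large and $d=d_q$. Put $M=R/I_q$. The form $\eta_q$ induces perfect pairings $M_i\times M_{rd-i}\to\Bbbk$, and $M_{rj}=H^0(Y,jH)/V_j$. By Proposition~\ref{prop:semistable}, $\eta_q$ is $\gamma$-semistable. Theorem B therefore gives
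$$\dim M_{rj}\ge\tfrac12hj^2-\tfrac32h\bigl(j-(\tfrac13-\gamma)d\bigr)_+^2-O(d)\qquad\text{for }0\le j\le(\tfrac12-\gamma)d.$$
Here the implied constants may depend on $R$ and $r$, but not on $q$.

Fix $c_0>0$ and nonzero elements $f_c\in R_c$ for $c_0\le c<c_0+r$. The ring $R/f_cR$ has dimension $2$, so
$$\dim M_{rj-c}\ge\dim M_{rj}-\dim(R/f_cR)_{rj}\ge\dim M_{rj}-O(d).$$
The degrees $rj-c$ are distinct and smaller than $rd/2$. Summing over them and using the symmetry of $M$, we obtain
$$\ell(M)\ge2rhd^3\Bigl(\tfrac16(\tfrac12-\gamma)^3-\tfrac12(\tfrac16)^3\Bigr)-O(d^2)\ge rhd^3\Bigl(\frac1{27}-\frac\gamma4\Bigr)-O(d^2).$$
It remains to divide by $q^3$ and to note that $rhd^3=(q-1)^3a^3v$.
\end{proof}

\subsection*{Proof of Theorem A}
Write $W=\hvol(x,X,\Delta)$. Let $o\in(X_0,\Delta_0)$ be the cone of Theorem~\ref{thm:stable}. Spread out the degeneration, the torus action and a homogeneous generator of $r_0(K_{X_0}+\Delta_0)$. This may require enlarging $A$. That is harmless, because the image of the new base contains a dense open subset of the old one.

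After shrinking the base, we may assume that $r_0$ is invertible, that the geometric fibers of $X_0$ are normal and integral, and that the weight spaces of its coordinate ring are locally free. By Lemma~\ref{lem:degenerate} it is enough to prove the lower bound for the reductions of $(X_0,\Delta_0)$.

Fix $0<\gamma<\frac1{12}$ and let $\delta=\delta(\gamma)$. By Theorem~\ref{thm:stable}, some one-parameter subgroup of the torus defines a positive grading with
$$(1-\delta)a^3v<W\le a^3v.$$
The numbers $a$ and $v$ are the same on all fibers. Choose $r$ so that the $r$-th Veronese subring is generated in degree one over $A$.

By Theorem~\ref{thm:TT}, if $p$ is large then the reductions of $(X_0,\Delta_0)$ are strongly $F$-regular and have Frobenius volume greater than $(1-\delta)a^3v$. We may also assume that $p\nmid r$. By Proposition~\ref{prop:cone} their $F$-signature is at least $(\frac1{27}-\frac\gamma4)W$. The open subset of $\Spec A$ does not depend on $\gamma$, so letting $\gamma\to0$ proves the lower bound.

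For the upper bound we use symmetry, as in \cite{Pan23}. Let $(R,\Delta)$ be a strongly $F$-regular reduction of $(X,\Delta)$, and let $\fb$ be an $\fm$-primary ideal. The length of $R/I_q$ is the rank of the $\Bbbk$-bilinear form
$$(f,g)\mapsto(\Phi_q(fg)\bmod\fm)^q.$$
There is an integer $m=\frac12\fpt(\fb)q+o(q)$ with $\fb^{2m}\subset I_q$. Then $\fb^m$ is isotropic, so $\ell(R/I_q)\le2\ell(R/\fb^m)$. It follows that $s(R,\Delta)\le\frac1{24}e(\fb)\fpt(\fb)^3$. Hence $s(R,\Delta)\le\frac1{24}\Fvol(R,\Delta)$, and we conclude by Theorem~\ref{thm:TT}. Optimality is shown in Example~\ref{ex:sharp}.\qed

\begin{exmple}\label{ex:sharp}
A smooth point has $\hvol=27$ and $s=1$. The ordinary double point $xy=zw$ has $\hvol=16$ and $s=\frac23$. Thus both bounds in Theorem A are attained.

The constants in Theorem B are also optimal. For $R=\Bbbk[x,y,z]$ we have $Y=\mathbb P^2$ and $d=3(q-1)$, and $\eta_q$ extracts the coefficient of $(xyz)^{q-1}$. Since $\Fvol(R)=27$, this form is $\gamma$-semistable for every $\gamma>0$ by Proposition~\ref{prop:semistable}. Its annihilator is $(x^q,y^q,z^q)$, so $\dim V_j=3\binom{j-q+2}{2}$ for $q\le j\le d/2$.
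\end{exmple}

\begin{rmk}\label{rmk:higher}
The dimension enters in two essential ways. Proposition~\ref{prop:structure} produces an alternating form of degree two, which has a Pfaffian. Lemma~\ref{lem:powers} uses that finite subschemes of a smooth surface are smoothable. I do not know a substitute for either fact when $n\ge4$.
\end{rmk}

\section{Syzygies of the annihilator}\label{s:syz}

We keep the notation of Theorem B. The following result is a sheaf version of the alternating structure that Buchsbaum and Eisenbud \cite{BE77} found for Gorenstein ideals of codimension three. It allows the linear system to have an arbitrary base scheme.

\begin{prop}\label{prop:structure}
Let $\eta$ be a linear form on $H^0(Y,dH)$ and let $0\ne V\subset V_j$ be a subspace. Assume that $H^1(Y,(d-2j)H)=0$. Write the base ideal of $V$ as $\cI=\cI_Z(-G)$, with $G$ effective and $Z$ finite.

Then there are a decomposition $G=B+N$ into effective divisors and a factorization $V\otimes\cO_Y\twoheadrightarrow\cF\twoheadrightarrow\cI(j)$ of the evaluation map with the following properties.
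\begin{enumerate}[i)]
\item The form $\eta$ vanishes on the image of $H^0(\cF(d-j))\to H^0(Y,dH)$.
\item The rank of $\cF$ is $2k+1$ for some $k\ge0$, and
$$c_1(\cF)\cdot H\le jh+k\bigl(K\cdot H-(d-2j)h\bigr).$$
\item If $k=0$, then there is an exact sequence $0\to\cT\to\cF\to\cI(j)\to0$, where $\cT\subset\omega_N(j-d)$ has finite colength. Furthermore $c_1(\cF)=jH-B$, and $\eta$ vanishes on $H^0(\cI_Z(dH-B-2N))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cM$ be the kernel of $V\otimes\cO_Y\to\cI(j)$. It is locally free. The kernel of the connecting map $\partial:H^0(\cI(d))\to H^1(\cM(d-j))$ is $V\cdot H^0(Y,(d-j)H)$, on which $\eta$ vanishes. So there is a linear form $\xi$ on $H^1(\cM(d-j))$ such that $\eta=\xi\circ\partial$ on $H^0(\cI(d))$. We cut down $\cM$ twice in order to kill $\xi$.

Consider the Koszul map $\kappa:\bigwedge^2V\otimes\cO_Y\to\cM(j)$. Its kernel $\mathcal K$ contains $\bigwedge^2\cM$ and agrees with it at the generic point. By the vanishing assumption, the connecting map
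$$\partial':H^1\bigl((\operatorname{im}\kappa)(d-2j)\bigr)\to H^2\bigl(\mathcal K(d-2j)\bigr)$$
is injective. By Serre duality there is a homomorphism $\beta:\mathcal K\to\omega_Y(2j-d)$ such that the pullback of $\xi$ to the source of $\partial'$ is $H^2(\beta)\circ\partial'$.

View $\beta$ as an alternating form on $\cM$ and let $\cM_0$ be its radical. Then $\cM_0$ is locally free, and $\cM/\cM_0$ is torsion free of even rank $2k$. The Pfaffian is a nonzero map $\det(\cM/\cM_0)\to\omega_Y(2j-d)^{\otimes k}$. Since $H$ is nef,
\begin{equation}\label{eq:pf}
c_1(\cM/\cM_0)\cdot H\le k\bigl(K\cdot H-(d-2j)h\bigr).
\end{equation}

Let $\mathcal W=\cM_0\wedge V\subset\bigwedge^2V\otimes\cO_Y$. Restricting $\kappa$ to $\mathcal W$ gives an exact sequence
$$0\to\mathcal W\cap\mathcal K\to\mathcal W\to\cI\cM_0(j)\to0.$$
At the generic point $\mathcal W\cap\mathcal K$ equals $\cM_0\wedge\cM$, so $\beta$ vanishes on $\mathcal W\cap\mathcal K$. By the naturality of connecting maps, $\xi$ vanishes on the image of $H^1(\cI\cM_0(d-j))$. This group surjects onto $H^1(\cM_0(-G)(d-j))$, because $\cI\cM_0\subset\cM_0(-G)$ has finite colength. Consequently the pullback of $\xi$ to $H^1(\cM_0(d-j))$ is induced by a linear form on $H^1(\cM_0(d-j)|_G)$. By Serre duality on the curve $G$, that form is given by a homomorphism
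$$\psi:\cM_0\to\omega_G(j-d).$$
If $G=0$ we take $\psi=0$.

Set $\cM'=\ker\psi$, $\cT=\operatorname{im}\psi$ and $\cF=(V\otimes\cO_Y)/\cM'$. The pullback of $\xi$ to $H^1(\cM'(d-j))$ is zero. The composite
$$H^0(\cF(d-j))\to H^0(\cI(d))\xrightarrow{\ \partial\ }H^1(\cM(d-j))$$
factors through $H^1(\cM'(d-j))$. This proves i).

The sheaf $\omega_G(j-d)$ is a line bundle on $G$. Hence $\cT$ is its product with an ideal of $\cO_Y$ containing $\cO_Y(-G)$. Let $B\le G$ be the divisorial part of this ideal, and put $N=G-B$. Then $\cT$ has finite colength in $\cO_Y(-B)\cdot\omega_G(j-d)\cong\omega_N(j-d)$. Therefore
$$c_1(\cF)=(jH-G)+c_1(\cM/\cM_0)+N=jH-B+c_1(\cM/\cM_0),$$
and ii) follows from \eqref{eq:pf}.

If $k=0$, then $\cM_0=\cM$, which gives the exact sequence in iii). The ideal $\cO_Y(-N)$ annihilates $\cT$, so the map $\cF(-N)\to\cF$ factors through $\cI(jH-N)$. Thus every section of $\cI(dH-N)=\cI_Z(dH-B-2N)$ lifts to $\cF(d-j)$, and the last claim follows from i).
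\end{proof}

The second part of the next lemma is proved by Castelnuovo's method.

\begin{lem}\label{lem:euler}
Let $\cF$ be a coherent sheaf on $Y$ generated by a subspace $V\subset H^0(\cF)$. Let $C\in|H|$ be general, let $u$ be the dimension of the image of $V$ in $H^0(\cF|_C)$, and put $c=c_1(\cF)\cdot H$.
\begin{enumerate}[i)]
\item We have $u\le c+\operatorname{rk}\cF$.
\item If $\operatorname{rk}\cF=1$, then
$$\chi(\cF)\ge\dim V-\frac{(c-u)^2}{2h}-O(c+1),$$
where the implied constant depends only on $Y$ and $H$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $C$ is smooth and irreducible, and it contains no associated point of $\cF$. The sheaf $\cF|_C$ is globally generated of degree $c$, so it contains a trivial bundle with quotient of length $c$. This proves i).

For ii), fix $m_0\ge1$ such that $H^1(Y,(m-1)H)=0$ and $H^1(\cO_C(m))=0$ for all $m\ge m_0$. Let $\mathcal E$ be the kernel of $V\otimes\cO_C\to\cF|_C$. For $m\ge m_0$ we have $H^1(\cF(m)|_C)=0$, and the cokernel of
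$$V\otimes H^0(Y,mH)\to H^0(\cF(m)|_C)$$
has dimension
$$w_m:=h^1(\mathcal E(m))=h^0(\mathcal E^\vee\otimes\omega_C(-m)).$$
Multiplication by a general section of $m_0H$ is injective on $H^0(\cF|_C)$, so $w_{m_0}\le c-u+O(1)$.

The multiplication map
$$H^0(\mathcal E^\vee\otimes\omega_C(-m))\times H^0(\cO_C(m-m_0))\to H^0(\mathcal E^\vee\otimes\omega_C(-m_0))$$
has no zero divisors. If $w_m>0$, then Hopf's lemma gives $w_{m_0}\ge w_m+h^0(\cO_C(m-m_0))-1$. Therefore
$$w_m\le\bigl(c-u-mh+O(1)\bigr)_+\qquad\text{for all }m\ge m_0.$$

The restriction sequence for $C$ gives $h^1(\cF(m-1))\le h^1(\cF(m))+w_m$. Moreover $R^1\mu_*\cF$ is a quotient of $V\otimes R^1\mu_*\cO_Y=0$, so $H^1(\cF(m))=0$ for $m\gg0$. Summing over $m$, we get
$$h^1(\cF(m_0-1))\le\sum_{m\ge m_0}w_m\le\frac{(c-u)^2}{2h}+O(c+1).$$
Since $h^0(\cF(m_0-1))\ge\dim V$ and $\chi(\cF(m_0-1))=\chi(\cF)+O(c+1)$, this proves ii).
\end{proof}

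\section{Frobenius volume of a cone}\label{s:cone}

Let $(R,\Delta)$ be a strongly $F$-regular local pair of dimension $n$, as in the introduction. The $F$-pure threshold of an $\fm$-primary ideal $\fb$ and the \emph{Frobenius volume} \cite{LLX20,TT26} are
\begin{equation}\label{eq:fvol}
\fpt(\fb)=\lim_{q\to\infty}\frac{\max\{m\mid\fb^m\not\subset I_q\}}{q},\qquad \Fvol(R,\Delta)=\inf_{\fb}e(\fb)\fpt(\fb)^n.
\end{equation}

\begin{thrm}[{\cite[Thm.~A]{TT26}}]\label{thm:TT}
Let $x\in(X,\Delta)$ be a complex klt singularity, spread out over $A$. On a dense open subset of $\Spec A$ the pairs $(R_\fp,\Delta_\fp)$ are strongly $F$-regular, and $\Fvol(R_\fp,\Delta_\fp)$ converges uniformly to $\hvol(x,X,\Delta)$ as $p\to\infty$.
\end{thrm}

\begin{setup}\label{setup}
Let $R=\bigoplus_{i\ge0}R_i$ be a finitely generated normal graded domain of dimension $3$, where $R_0=\Bbbk$ is algebraically closed of characteristic $p$. Assume that $R_i\ne0$ for $i\gg0$. Let $\Delta\ge0$ be a $\mathbb G_m$-invariant $\mathbb Q$-divisor such that $(R,\Delta)$ is strongly $F$-regular. Assume that, for some $r_0$ prime to $p$, the module $R(r_0(K_R+\Delta))$ is free on a homogeneous pluricanonical form of degree $r_0a>0$. Put
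$$v=\lim_{m\to\infty}\frac{3!}{m^3}\sum_{i<m}\dim R_i.$$
All local invariants are taken at the vertex.

Assume also that $S=\bigoplus_jR_{rj}$ is generated by $R_r$, for some $r$ prime to $p$. The surface $Y_0=\Proj S$ is covered by spectra of direct summands of localizations of $R$. It is therefore strongly $F$-regular and has rational singularities \cite{Smi97}. Let $\mu:Y\to Y_0$ be the minimal resolution and $H=\mu^*\cO_{Y_0}(1)$. Then $R_{rj}=H^0(Y,jH)$ and $h=r^2v$.

We consider only the powers $q$ of $p$ with $q\equiv1\pmod{rr_0}$, and we put $d_q=(q-1)a/r$. The maps $\Phi_q$ can be chosen homogeneous and such that $\Phi_{qQ}=\Phi_q\circ\Phi_Q$. The Cartier operator divides the degree of a form by $q$. Hence $\Phi_q$ sends $R_{(q-1)a+qi}$ to $R_i$ and kills the other graded pieces. The formula $\eta_q(f)=\Phi_q(f)^q$ defines a nonzero $\Bbbk$-linear form on $R_{(q-1)a}=H^0(Y,d_qH)$. An element $f\in R_i$ lies in $I_q$ exactly when $\eta_q(fR_{(q-1)a-i})=0$.
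\end{setup}

The ordinary powers of the ideal of a finite subscheme can have too large a colength for our purposes. We replace them by limits of powers of ideals of reduced points. The containment below is the pigeonhole argument of Hochster and Huneke \cite{HH02}, carried out in a family.

\begin{lem}\label{lem:powers}
Let $Z\subset Y$ be a finite subscheme. There is a decreasing graded family of ideal sheaves $\fz_i$ such that
$$\ell(\cO_Y/\fz_i)=\binom{i+1}{2}\ell(Z)\qquad\text{and}\qquad\fz_{2Q}\subset\cI_Z^{[Q]}$$
for all $i\ge0$ and all powers $Q$ of $p$.
\end{lem}

\begin{proof}
The Hilbert scheme of points of $Y$ is irreducible \cite{Fog68}. So there are a smooth pointed curve $(T,0)$ and a flat family $\mathcal Z\subset Y\times T$ with special fiber $Z$ and with reduced general fibers. Let $\mathcal Z_i$ be the closure of the subscheme defined by $\cI_{\mathcal Z}^i$ over the generic point of $T$. Let $\fz_i$ be the ideal of its special fiber. These ideals form a decreasing graded family, and their colengths are as stated because $\mathcal Z_i$ is flat over $T$.

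Over the generic point of $T$ the ideal $\cI_{\mathcal Z}$ is locally generated by two elements, so $\cI_{\mathcal Z}^{2Q}\subset\cI_{\mathcal Z}^{[Q]}$ there. The Frobenius of $Y\times T$ is flat, so $\cO_{Y\times T}/\cI_{\mathcal Z}^{[Q]}$ is torsion free over $T$. Hence $\cI_{\mathcal Z_{2Q}}\subset\cI_{\mathcal Z}^{[Q]}$. Now restrict to the special fiber.
\end{proof}

We perturb the grading by a second filtration, following Li \cite{Li17}.

\begin{prop}\label{prop:semistable}
For every $\gamma>0$ there is a $\delta(\gamma)>0$ with the following property. If $(R,\Delta)$ is as in Setup~\ref{setup} and $\Fvol(R,\Delta)>(1-\delta(\gamma))a^3v$, then every $\eta_q$ is $\gamma$-semistable.
\end{prop}

\begin{proof}
Fix $q$ and put $d=d_q$. Suppose that $\fa=\cI_Z(-\Gamma)$ and $\Lambda$ violate the semistability of $\eta_q$. Then $\fa\ne\cO_Y$, since $\eta_q\ne0$. Set $\fc_i=\fz_{2i}(-i\Gamma)$, with $\fz_i$ as in Lemma~\ref{lem:powers}. Then $\fc_Q\subset\fa^{[Q]}$. We claim that
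\begin{equation}\label{eq:kill}
\eta_{qQ}\ \text{ vanishes on }\ H^0(\fc_Q(d_{qQ}))
\end{equation}
for every power $Q$ of $p$ with $Q\equiv1\pmod{rr_0}$.

The restriction of $\Phi_Q$ to $S$ sheafifies to a nonzero map $F_*\cO_{Y_0}(d_Q)\to\cO_{Y_0}$, where $F$ is the $Q$-th power Frobenius. By duality this map defines a divisor $E\sim(1-Q)K-d_QH$ on $Y$ with $\mu_*E\ge0$. Since $\mu$ is minimal, $-E$ is $\mu$-nef. The negativity lemma gives $E\ge0$. So the map extends to an $\cO_Y$-linear map $F_*\cO_Y(d_Q)\to\cO_Y$, which necessarily sends $\fa^{[Q]}(d_Q)$ into $\fa$. Twist by $dH$ and use $d_{qQ}=d_Q+Qd$. We find that $\Phi_Q$ sends $H^0(\fa^{[Q]}(d_{qQ}))$ into $H^0(\fa(d))$. This proves \eqref{eq:kill}.

For $\theta>0$ define ideals of $S$ by
$$\fb_m=\bigoplus_{j\ge0}H^0\bigl(\fc_{i(j,m)}(j)\bigr),\qquad i(j,m)=\Bigl\lceil\frac{(m-j/d)_+}{\theta}\Bigr\rceil.$$
They form a graded family of ideals primary to the vertex.

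Put $D=qa/r$, so that $d<D$ and $d_{qQ}<QD$. If $m\ge(1+\theta)QD/d$, then $i(j,m)\ge Q$ for all $j\le d_{qQ}$. For such $m$, \eqref{eq:kill} gives $\fb_mR\subset I_{qQ}$. Since $\fb_m^l\subset\fb_{ml}$, letting $Q\to\infty$ yields
\begin{equation}\label{eq:fpt}
\fpt(\fb_mR)\le\frac{(1+\theta)D}{mdq}=\frac{(1+\theta)a}{mrd}\qquad\text{for all }m\ge1.
\end{equation}

Next we estimate the colength. Fix $0<x<1$, and put $j=\lfloor xmd\rfloor$ and $i=i(j,m)$. As $m\to\infty$, the ratio $id/j$ tends to $\lambda=(1-x)/(\theta x)$. If $\lambda<\Lambda$, then $(jH-i\Gamma)\cdot H\to\infty$, so eventually $H^2(Y,jH-i\Gamma)=0$. Riemann--Roch and Lemma~\ref{lem:powers} then give
$$h^0(\fc_i(j))\ge\chi(Y,jH-i\Gamma)-\binom{2i+1}{2}\ell(Z)=\tfrac12hj^2\bigl(\nu_\fa(\lambda)+o(1)\bigr).$$
Apply Fatou's lemma in the variable $x$ and substitute $x=1/(1+\theta\lambda)$. We obtain
\begin{align*}
\limsup_{m\to\infty}\frac{3!\,\ell(S/\fb_m)}{m^3}&\le d^3h\Bigl(1-3\theta\int_0^\Lambda\frac{\nu_\fa(\lambda)_+}{(1+\theta\lambda)^4}\,d\lambda\Bigr)\\
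&\le d^3h\Bigl(1-\frac{3\theta(1+\gamma)}{(1+4\theta)^4}\Bigr).
\end{align*}
By the formula ``volume $=$ multiplicity'' for graded families of ideals \cite[Thm.~6.5]{Cut14}, the left hand side equals $\lim e(\fb_m)/m^3$. Since $R$ is finite of rank $r$ over $S$, we have $e(\fb_mR)=r\,e(\fb_m)$. Combining this with \eqref{eq:fpt} and $h=r^2v$ gives
$$\frac{\Fvol(R,\Delta)}{a^3v}\le(1+\theta)^3\Bigl(1-\frac{3\theta(1+\gamma)}{(1+4\theta)^4}\Bigr).$$
The right hand side is $1-3\gamma\theta+O(\theta^2)$. Choose $\theta$, depending only on $\gamma$, so that it is less than $1$, and call its value $1-\delta(\gamma)$.
\end{proof}

\section{Degeneration to a cone}\label{s:deg}

We use the stable degeneration theorem in the following form.

\begin{thrm}[\cite{LX18,XZ25}]\label{thm:stable}
Let $x\in(X,\Delta)$ be a complex klt singularity of dimension $n$, with $X=\Spec R$. There is a divisorial valuation centered at $x$, with valuation ideals $\fa_i$, for which the following hold.
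\begin{enumerate}[i)]
\item The algebra $\mathcal R=\bigoplus_{i\in\mathbb Z}\fa_it^{-i}$ is finitely generated. Let $\mathcal D$ be the closure of $\Delta\times\mathbb G_m$ in $\Spec\mathcal R$. Then $X_0=\Spec\mathcal R/t\mathcal R$ and $\Delta_0=\mathcal D|_{X_0}$ form a klt pair.
\item The $\mathbb G_m$-action on $(X_0,\Delta_0)$ extends to an effective torus action. There is a vector $\xi$ in its Reeb cone whose weight valuation $\operatorname{wt}_\xi$ computes the normalized volume of the vertex $o$, and
$$\hvol(o,X_0,\Delta_0)=\hvol(x,X,\Delta).$$
\end{enumerate}
\end{thrm}

Here $X_0$ is the degeneration defined by the minimizing valuation. The divisorial valuation is a small rational perturbation of the minimizer with the same associated graded ring.

Each primitive integral vector $\zeta$ in the Reeb cone defines a positive grading, and hence numbers $a$ and $v$ as in Setup~\ref{setup}. They are the log discrepancy and the volume of $\operatorname{wt}_\zeta$. The normalized volume of $\operatorname{wt}_\zeta$ is a continuous, scale invariant function on the Reeb cone; see \cite[\S\S2--3]{LX18}. Thus $a^nv$ is at least $\hvol(x,X,\Delta)$, and it can be made arbitrarily close to this value.

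Spread out the data of Theorem~\ref{thm:stable}, after shrinking $X$ so that $K_X+\Delta\sim_{\mathbb Q}0$. Over a dense open subset of the base, each geometric fiber of $\mathcal R$ is again the extended Rees algebra of a filtration with $\fa_1=\fm_x$. Moreover $\Spec\mathcal R$ and $X_0$ remain normal and integral, $\mathcal D$ remains the closure of $\Delta\times\mathbb G_m$, and $\mathcal D|_{X_0}=\Delta_0$. We also invert the indices of $K_X+\Delta$ and $K_{X_0}+\Delta_0$.

\begin{lem}\label{lem:degenerate}
On each such fiber of characteristic $p$,
$$s(\cO_{X,x},\Delta)\ge s(\cO_{X_0,o},\Delta_0).$$
\end{lem}

\begin{proof}
We use the correspondence between $p^{-e}$-linear maps and $\mathbb Q$-divisors \cite{Sch09}. Fix $q$ such that $(q-1)(K_X+\Delta)$ and $(q-1)(K_{X_0}+\Delta_0)$ are principal. For $\sigma\in\mathbb Z$ define a map $\Theta$ on $R[t^{\pm1}]$ by
$$\Theta(ft^{-i})=\begin{cases}\Phi_q(f)\,t^{(\sigma-i)/q}&\text{if }q\mid\sigma-i,\\ 0&\text{otherwise.}\end{cases}$$
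Its divisor on $X\times\mathbb G_m$ is $\Delta\times\mathbb G_m$. Increasing $\sigma$ by one adds $X_0/(q-1)$ to its divisor on $\Spec\mathcal R$. So we can choose $\sigma$ such that this divisor is $\mathcal D+X_0$.

Then $\Theta$ preserves both $\mathcal R$ and $t\mathcal R$. The variety $\Spec\mathcal R$ is smooth at the codimension one points of the normal Cartier divisor $X_0$. By $F$-adjunction \cite{Sch09}, the map induced by $\Theta$ on $\mathcal R/t\mathcal R$ therefore has divisor $\Delta_0$. Hence it defines the ideal $I_q^0$ of the pair $(X_0,\Delta_0)$.

The inclusion $\Theta(t\mathcal R)\subset t\mathcal R$ implies $\Phi_q(\fa_{\sigma+1})\subset\fm_x$. The induced map $\fa_\sigma/\fa_{\sigma+1}\to R/\fm_x$ is the component of $\Theta\bmod t$ with values in degree zero. It follows that $\fa_{\sigma+1}\subset I_q$, and that the initial form of every element of $I_q$ lies in $I_q^0$. Thus
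$$\ell(R/I_q)=\ell\bigl(\operatorname{gr}R/\operatorname{in}(I_q)\bigr)\ge\ell\bigl(\operatorname{gr}R/I_q^0\bigr).$$
Divide by $q^n$ and let $q\to\infty$.
\end{proof}

\end{document}
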